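\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\p}{\mathrm{P}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\bh}{\mathrm{BH}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\Rtt}[1]{\mathrm{R}^p_{#1\text{-tt}}(\mathrm{NP})}

\title{Query Order for Rounds of Parallel Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the power of $r$ parallel queries to the $j$th level of the boolean hierarchy followed by $s$ parallel queries to the $k$th level. It is that of exactly $m$ parallel queries to NP, where $m=rj+sk\min(2^r,rj+1)$ for odd $j$, and $m=rj+sk\min(2^r,rj)-(sk\bmod 2)$ for even $j$. The case $r=s=1$ is the theorem of Hemaspaandra, Hempel, and Wechsung. The proof constructs Gray-code paths with prescribed, nearly equal transition counts. We extend the formula to many rounds, to growing parameters, and to the boolean hierarchies over all levels of the polynomial hierarchy. For polynomially long sequences of single queries, we find exactly when it holds relative to every oracle.
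\end{abstract}

\section{Introduction}

Someone who consults two experts by mail will put a whole list of questions in each letter. The replies to the first list shape the second, so it may matter which expert is written to first. It may also be that the best order for long lists differs from the best order for single questions. We show that this happens in the boolean hierarchy.

Hemaspaandra, Hempel, and Wechsung~\cite{HHW} proved that one query to $\bh_j$ followed by one query to $\bh_k$ is worth exactly $j+2k$ parallel NP queries, or $j+2k-1$ when $j$ is even and $k$ is odd. Let $\p^{\bh_j[r\text{-tt}]:\bh_k[s\text{-tt}]}$ be the class obtained by allowing $r$ parallel queries to the first oracle and then $s$ parallel queries to the second. We prove that for all $j,k,r,s\ge1$ this class equals $\Rtt{m}$, where
\[
m=\begin{cases}
rj+sk\min(2^r,\,rj+1)&\text{if $j$ is odd,}\\
rj+sk\min(2^r,\,rj)-1&\text{if $j$ is even and $sk$ is odd,}\\
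rj+sk\min(2^r,\,rj)&\text{otherwise.}
\end{cases}
\]
For example, with one query each to $\bh_2$ and $\bh_5$, asking $\bh_2$ first gives $m=11$ and the other order gives $9$. With five queries to each, the values are $259$ and $285$, so the preference is reversed.

The formula can be iterated over any number of rounds, and the parameters may grow with the input as long as $m$ stays polynomially bounded (Theorem~\ref{t:main}). For oracles from the boolean hierarchies over several classes $\Sigma_i^p$, it applies separately to each $i$ (Theorem~\ref{t:ph}). Beyond the polynomial range there is a sharp limit. For a sequence of single queries, the formula holds relative to every oracle if and only if all but $O(\log n)$ of the queries are NP queries (Theorem~\ref{t:long}).

The closest earlier work is as follows. Beigel~\cite{Bei} treated rounds of queries to NP itself, the case $j=k=1$. Hemaspaandra, Hemaspaandra, and Hempel~\cite{HHH} showed that single queries to the classes $\Sigma_i^p$ commute. Beigel and Chang~\cite{BC} and Wagner~\cite{Wag98} extended this to rounds of queries to those classes. Agrawal, Beigel, and Thierauf~\cite{ABT} studied two single queries under a fixed acceptance rule. The paper~\cite{HHW} also evaluates trees of single queries. That does not cover a parallel round, whose queries must be the same on all branches.

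Our upper bound is a mind change argument in the tradition of~\cite{Cai,KSW,Bei,HHW}. Most of the work lies in the matching lower bound. It requires walks in the $r$-cube that visit as many vertices as possible while using each direction at most $j$ times. Hamiltonian \emph{cycles} with prescribed transition counts are well understood~\cite{RC,BS,Per}. We also need shorter paths and odd counts, and we obtain them by adapting the zigzag construction of Robinson and Cohn~\cite{RC} (see also~\cite{BS}).

\section{Preliminaries}

We write $\Rtt{m}$ for the class of languages decidable in polynomial time with $m$ parallel queries to an NP set. The class $\bh_j$ consists of the sets $A_1-(A_2-(\cdots-A_j))$ with all $A_i\in\np$, and one may assume $A_1\supseteq\cdots\supseteq A_j$~\cite{Cai}.

A \emph{counter} is a function $g$ from strings to $\mathbb N$ such that $\{\langle y,t\rangle\mid g(y)\ge t\}\in\np$, with $t$ in binary. A \emph{$j$-query} $y$ to $g$ returns $\min(g(y),j)\bmod 2$. For constant $j$, these are exactly the queries to $\bh_j$ sets. The definition also makes sense for growing $j$, as in Wagner's extended boolean hierarchy~\cite{Wag90}.

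A \emph{round} $(r,j)$ consists of $r\ge1$ parallel $j$-queries, where $j\ge1$. A \emph{schedule} is a sequence $S=((r_1,j_1),\dots,(r_q,j_q))$ of rounds. It may depend on the input length $n$, provided it is computable from $1^n$ in polynomial time, with the $r_\ell$ in unary and the $j_\ell$ in binary. Let $\p^S$ be the class of languages decided by polynomial-time machines that query a counter according to $S$. One counter suffices, since several can be joined. We assume that machines obey their clock and schedule whatever answers they receive.

Let $\Q(m)$ be the class of languages $L$ with $\chi_L\equiv h_0+h\pmod 2$, where $h_0$ is a polynomial-time computable bit and $h$ is a counter with $h(x)\le m(|x|)$. Finally, define
\[
V(r,j)=\min\bigl(2^r,\ rj+(j\bmod2)\bigr),
\]
\[
\Phi_{r,j}(K)=rj+K\cdot V(r,j)-
\begin{cases}1&\text{if $j$ is even and $K$ is odd,}\\0&\text{otherwise,}\end{cases}
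\]
\[
m(S)=\Phi_{r_1,j_1}\bigl(\Phi_{r_2,j_2}(\cdots\Phi_{r_q,j_q}(0)\cdots)\bigr).
\]
The empty schedule has $m(S)=0$. Note that $m(S)\ge\sum_\ell r_\ell j_\ell$.

\section{The Power of Ordered Rounds}

We associate a tree with each schedule. A node for a round $(r,j)$ has $r$ \emph{registers} ranging over $\{0,\dots,j\}$, and it has one child for each element of $\{0,1\}^r$. A \emph{configuration} assigns numbers to all registers in the tree, and configurations are ordered coordinatewise. The registers of a node, taken modulo~2, select its \emph{active} child.

Given a labeling of the leaves by bits, the \emph{value} of a configuration is the label reached from the root through active children. A \emph{chain with $m$ mind changes} is a sequence $X_0\le\cdots\le X_m$ of configurations whose values alternate. We will show that the largest possible number of mind changes is $m(S)$.

\begin{lemma}\label{l:upper}
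Under any labeling, a chain in the tree of $S$ has at most $m(S)$ mind changes.
\end{lemma}

\begin{proof}
We use induction, the empty schedule being trivial. Let $(r,j)$ be the first round and $K$ the bound for the remaining rounds. At most $rj$ steps of a chain alter the root registers. Every other step changes the value of the active subtree, and each subtree changes its value at most $K$ times.

At most $\min(2^r,rj+1)$ subtrees are ever active. Suppose $j$ is even and $rj$ steps alter the root. Then the root registers go from $(0,\dots,0)$ to $(j,\dots,j)$, so the first and last active subtrees coincide. Hence in all cases at most $V=V(r,j)$ subtrees are ever active, and there are at most $rj+KV$ mind changes.

Suppose equality holds with $j$ even and $K$ odd. Then the same subtree is active first and last, and it changes its value exactly $K$ times. So the first and last values of the chain differ. This is impossible, as $rj+KV$ is even.
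\end{proof}

For the converse we need walks in the $r$-cube. We write a walk as the word over $\{1,\dots,r\}$ listing the coordinates it flips. Its \emph{spectrum} is the vector of letter counts. A \emph{path} is a walk that repeats no vertex.

Two consecutive letters $bt$ of a path pass through three corners of a square. If the fourth corner is not on the path, replacing $bt$ by $btbtbt$ gives a \emph{looped path}. A looped path with $N$ letters visits $N-2$ vertices.

For an integer vector $\alpha$, let $|\alpha|$ be the sum of its entries. Its \emph{width} is its largest entry minus its smallest. The $i$th unit vector is $e_i$.

\begin{lemma}\label{l:gray}
Let $\alpha\in\mathbb N^r$ have width at most $2$, and let $N=|\alpha|$.
\begin{enumerate}
\item[(a)] If some entry is odd and $N<2^r$, then $\alpha$ is the spectrum of a path.
\item[(b)] If $r$ is even, all entries are odd, and $N=2^r+2$, then $\alpha$ is the spectrum of a looped path.
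\end{enumerate}
The word can be found in time polynomial in $r+N$.
\end{lemma}

\begin{proof}
We use induction on $r$ and permute coordinates freely. For $r\le2$, the words $1$, $12$, $121$, and $121212$ suffice. Let $r\ge3$.

\medskip\noindent\emph{Step 1: Adding one direction.}
Suppose in (a) that the $r-1$ smallest entries sum to less than $2^{r-1}$. Remove a largest entry, unless it is the only odd entry. In that case all other entries are even and smaller by one, and we remove one of them.

Either way, the remaining vector has an odd entry and sum less than $2^{r-1}$, so it is the spectrum of a path. If the removed entry is $\nu$, this path has at least $\max(1,2\nu-4)\ge\nu-1$ letters. Insert the new letter into $\nu$ different gaps of the word, counting its two ends as gaps. The result is the required path.

From now on we assume in (a) that the $r-1$ smallest entries sum to at least $2^{r-1}$.

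\medskip\noindent\emph{Step 2: Dimensions three and four.}
For $r=3$ the remaining vectors are $(2,2,3)$ and $(1,3,3)$. They are realized by $1232123$ and $1213212$. For $r=4$, the words
\[
A=232134121434121,\qquad B=341242321343121
\]
are Hamiltonian paths. The remaining vectors are realized by factors of them, where subscripts give the range of positions:
\[
\begin{array}{llllll}
(2,3,3,3)&A_{2..12}\quad&(2,3,3,4)&A_{2..13}\quad&(2,3,4,4)&B_{3..15}\\
(3,3,3,3)&A_{1..12}&(3,3,3,4)&A_{1..13}&(3,3,3,5)&A_{2..15}\\
(3,3,4,4)&A_{1..14}&(3,3,4,5)&A&(3,4,4,4)&B.
\end{array}
\]
For (b), the only vector is $(3,5,5,5)$. Loop the first two letters of $A_{2..15}$. The fourth corner is the first vertex of $A$, which is unused.

\medskip\noindent\emph{Step 3: Adding two directions.}
Let $r\ge5$ and $h=r-2$, and call the two new letters $a$ and $b$. Take paths $P,P'$ in the $h$-cube, with spectra $c,c'$ and with $M,M'$ vertices. Mark $z-1$ positions of $P$, of which $d_i$ carry the letter $i$. Thus
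\[
P=U_1x_1U_2\cdots x_{z-1}U_z,
\]
where the $x_\ell$ are marked and the $U_\ell$ may be empty. Replace $U_\ell$ by $U_\ell\,a\,U_\ell^R\,b\,U_\ell$ for odd $\ell$, and by $U_\ell\,b\,U_\ell^R\,a\,U_\ell$ for even $\ell$. Here $R$ denotes reversal.

Started in the layer where the coordinates $a,b$ are $10$, this walk visits each vertex of $P$ exactly once in each of the layers $10$, $00$, and $01$. Append $a$ if $z$ is odd and $b$ if $z$ is even, which leads into layer $11$. Then append $P'$. We obtain a path with $W=3M+M'$ vertices, which we call variant~0.

Let $t,t'$ be the first two letters of $P$. If the first position is unmarked, then $U_1=tU$ and the word begins with $tU\,a\,U^Rt\,b\,tU$. We define four more variants.
\begin{enumerate}
\item Delete the first letter.
\item Replace that beginning by $U\,a\,U^Rt\,a\,b\,tU$. This starts at the second vertex of $P$ in layer $00$, visits the same vertices as the old beginning, and ends at the same place.
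\item If the second position of $P$ is also unmarked, delete the first letter $t'$ of variant~2.
\item Loop the displayed pair $b\,t$ in variant~3. The fourth corner is the vertex just deleted.
\end{enumerate}
The old letters have spectrum $3c-2d+c'+u$, with $u$ as in the table below. A suitable marking exists whenever $|d|=z-1$ and $0\le d\le c-f$.
\[
\begin{array}{c|c|c|c|c|c}
&\text{length}&u&f&\#a,\#b\ (z\text{ odd})&\#a,\#b\ (z\text{ even})\\\hline
0&W-1&0&0&z+1,\ z&z,\ z+1\\
1&W-2&-e_t&e_t&z+1,\ z&z,\ z+1\\
2&W-1&-e_t&e_t&z+2,\ z&z+1,\ z+1\\
3&W-2&-e_t-e_{t'}&e_t+e_{t'}&z+2,\ z&z+1,\ z+1\\
4&W+2&e_t-e_{t'}&e_t+e_{t'}&z+2,\ z+2&z+1,\ z+3
\end{array}
\]

\medskip\noindent\emph{Step 4: Choosing the parameters.}
Let $\mu$ be the smallest entry of $\alpha$.
\begin{itemize}
\item If both parities occur, then $\mu+1$ is an entry. Take $z=\mu$, with variant~0 for odd $N$ and variant~1 for even $N$.
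\item If all entries are odd in (a), take variant~2 for odd $N$ and variant~3 for even $N$. Let $z=\mu-1$ if $\alpha$ is constant, and $z=\mu$ otherwise.
\item In (b), take variant~4. Let $z=\mu-2$ if $\alpha$ is constant, and $z=\mu-1$ otherwise.
\end{itemize}
In each case the counts of $a$ and $b$ are two entries of $\alpha$. Let $\alpha'$ list the other $h$ entries in nondecreasing order. Define $W$ by setting the length in the table equal to $N$. Then $W$ is even, $W\le2^r$, and
\begin{equation}\label{e:W}
W\ge rz+2,\quad\text{with strict inequality if }f\ne0.
\end{equation}

We also have $z\ge(2^{r-1}-2h)/(r-1)$. In (a) this follows from $(r-1)\mu+2h\ge2^{r-1}$, or from $(r-1)\mu\ge2^{r-1}$ when $\alpha$ is constant. In (b) it follows from $z\ge N/r-3$ and $r\ge6$. Hence
\begin{equation}\label{e:z}
z\ge3\ \ (r=5),\qquad z\ge5\ \ (r=6),\qquad z\ge\max(9,h+1)\ \ (r\ge7).
\end{equation}

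Put $M=2\lceil W/8\rceil$ and $M'=W-3M$. Both are even, and $M-6\le M'\le M\le2^h$. Let $c$ be the nondecreasing vector of width at most~1 and sum $M-1$. By induction it is the spectrum of a path $P$. This fixes $t,t',u$, and $f$.

Start with the vector $\alpha'-3c-u$ and, $z-1$ times, add $2$ to a currently smallest entry. Let $d$ count the additions, and call the result
\[
c'=\alpha'-3c-u+2d.
\]
The length column of the table gives $|c'|=M'-1$, which is odd.

We claim that $c'$ has width at most~2. Since $\alpha'$ and $c$ are sorted alike, $\alpha'-3c$ has width at most~3. So every starting entry is within $4$ of the maximum, except that in variant~4 entry $t$ may be $5$ below it. Width at most~2 is therefore reached within $h-1$ additions, or $h$ in variant~4, and further additions preserve it. By~\eqref{e:z} we make enough additions.

\medskip\noindent\emph{Step 5: Feasibility.}
It remains to show that $c'\ge0$ and $\sigma:=c-f-d\ge0$. Induction then supplies $P'$, and Step~3 produces a word with spectrum $\alpha$.

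A vector in $\mathbb Z^h$ with a negative entry has sum at most $h-2$ if its width is at most~2, and at most $2h-3$ if its width is at most~3. We have $|\sigma|=M-z-|f|$ and
\[
2\sigma=(\alpha'-c)-c'-(2f+u).
\]
The three terms have widths at most $2,2,1$, or $2,2,3$ in variant~4. So $\sigma$ has width at most~2, or~3 in variant~4. It therefore suffices that
\begin{equation}\label{e:need}
M'\ge h\qquad\text{and}\qquad
M-z\ge\begin{cases}|f|+h-1&\text{in variants 0--3,}\\2h&\text{in variant 4.}\end{cases}
\end{equation}

Let $r\ge7$. Then $M'\ge2^{h-1}-6\ge h$. By \eqref{e:W} and \eqref{e:z},
\[
M-z\ge\frac{(h-2)z+2}{4}\ge\frac{9h-16}{4}\ge h+1.
\]
In variant~4 we have $r\ge8$, $M=2^h$, and $z<2^r/r\le2^{h-1}$, so $M-z\ge2h$.

Let $r=6$. In (a) we have $N\ge39$, so $M\ge10$ and $M'\ge4$. If $z\ge8$, then \eqref{e:W} gives $M-z\ge5$. If $z\le7$, then either $M\ge12$, or $N=39$ and $f=0$. So \eqref{e:need} holds. In (b) all entries are $11$, and we apply Step~3 directly: variant~4 with $z=9$, $P=B$, $d=(2,2,3,1)$, and $c'=(3,3,4,5)$.

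Let $r=5$, so that $22\le W\le32$ and $|f|\le1$. For $W=22,24,28,30,32$ we have $M=6,6,8,8,8$ and $M'\ge4$. For these values \eqref{e:W} implies \eqref{e:need}, except when $W=24$, $z=4$, and $f\ne0$. That exception is $\alpha=(4,4,4,5,5)$. It is realized by variant~1 with $P=12312$, $d=(1,2,0)$, and $c'=(2,2,1)$.

There remain the five vectors with $r=5$ and $W=26$. Take $z=4$, $P=1232123$, and $d=(0,2,1)$. With $c'=e_3$, variants 0, 1, 2 give $(4,5,5,5,6)$, $(4,5,5,5,5)$, $(5,5,5,5,5)$. With $c'=e_2$, variants 0, 1 give $(4,4,5,6,6)$, $(4,4,5,5,6)$.

Finally, the recursion has depth at most $r$, and the words requested at any one depth have total length at most $N$. This gives the time bound.
\end{proof}

We now turn these words into chains.

\begin{lemma}\label{l:lower}
The tree of $S$ has a labeling and a chain $X_0\le\cdots\le X_{m(S)}$ such that $X_0=0$, each step increments one register, and $X_t$ has value $t\bmod 2$. The chain can be computed in time polynomial in $m(S)$.
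\end{lemma}

\begin{proof}
The empty schedule is trivial. Let $(r,j)$ be the first round. By induction, take a labeling $\lambda$ and a chain of $K$ steps for the remaining rounds.

An \emph{itinerary} is a walk in the $r$-cube, starting at the origin and using each letter at most $j$ times, with one \emph{chosen} visit to each visited vertex. If $K$ is odd, we also require that an even number of chosen visits lie strictly between any two consecutive visits to the same vertex.

An itinerary with $N$ letters and $V$ vertices yields a chain with $N+KV$ mind changes. For each letter, increment the corresponding root register. At the chosen visit to $v$, run the $K$-step chain in subtree $v$. Label that subtree by $\lambda$ or its complement, so that on first arrival the value is the parity of the number of steps taken. Between a departure from $v$ and the next return, subtree $v$ is unchanged. The number of steps in between is even, because closed walks in the cube have even length and the chosen visits contribute an even total. So the values alternate throughout.

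We may \emph{pad} an itinerary by replacing a letter $i$ by $iii$, leaving the two new visits unchosen. This preserves the parity requirement. Every path with counts at most $j$ is an itinerary. So is every such looped path: if the loop visits $v_1v_2v_3v_4v_1v_2v_3$, choose the second, fourth, fifth, and seventh of these visits.

Suppose $j$ is odd, so that $rj\ne2^r$. Put
\[
N=\begin{cases}
rj&\text{if }rj<2^r,\\
2^r-1&\text{if $rj>2^r$ and $r$ is odd,}\\
2^r+2&\text{if $rj>2^r$ and $r$ is even.}
\end{cases}
\]
Then $r\le N\le rj$ and $N\equiv r\pmod2$. Hence some vector of width at most~2, with odd entries between $1$ and $j$, has sum $N$. Lemma~\ref{l:gray} realizes it by a path or looped path through $V(r,j)$ vertices. Pad until every letter occurs $j$ times. This gives $rj+KV(r,j)$ mind changes.

Suppose $j$ is even. Then $V=V(r,j)$ is even and $2r\le V\le rj$. Take a vector of width at most~2 and sum $V$, with even entries between $2$ and $j$. Subtract $1$ from a largest entry, say entry $i$. Lemma~\ref{l:gray} gives a path through $V$ vertices. Pad until $i$ occurs $j-1$ times and every other letter $j$ times. This gives $rj-1+KV$ mind changes. If $K$ is even there is no parity requirement, and we append $i$, returning to the origin with one more mind change.

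In each case the total is $\Phi_{r,j}(K)$. The construction copies the shorter chain once per visited vertex, so it takes polynomial time.
\end{proof}

The two bounds combine to give our main result.

\begin{theorem}\label{t:main}
If $m(S)$ is polynomially bounded, then
\[
\p^S=\Q(m(S))=\Rtt{m(S)}.
\]
In particular, for all $j,k,r,s\ge1$ that are constant, or polynomially bounded and polynomial-time computable,
\[
\p^{\bh_j[r\text{-tt}]:\bh_k[s\text{-tt}]}=\Rtt{\Phi_{r,j}(sk)}.
\]
\end{theorem}

\begin{proof}
Consider a $\p^S$ machine with counter $g$, on input $x$. It assigns a query to each register of the tree and a label to each leaf. Both are computable in polynomial time from $x$ and the address. Let $X^*$ be the configuration in which the register of a $j$-query $y$ holds $\min(g(y),j)$. The value of $X^*$ is the machine's output.

Let $h_0(x)$ be the value of the zero configuration, and let $h(x)$ be the largest number of mind changes of a chain below $X^*$. By Lemma~\ref{l:upper}, $h(x)\le m(S)$. A longest chain begins with value $h_0(x)$ and ends with the value of $X^*$, since otherwise it could be extended. So the output is $(h_0(x)+h(x))\bmod2$.

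To see that $h$ is a counter, take a chain with $t\le m(S)$ mind changes. In all its members, set to zero every register outside the union of its $t+1$ active branches. This preserves the order and the values, and leaves a description of polynomial size. An NP machine can guess this description, check that it is a chain, and certify that its last member is below $X^*$. Thus $\p^S\subseteq\Q(m(S))$.

Conversely, let $h_0$ and $h$ witness $L\in\Q(m(S))$, and take the chain of Lemma~\ref{l:lower}. For a register $\gamma$, let $g(\langle x,\gamma\rangle)$ be its content in $X_{h(x)}$. This is a counter, since it is at least $t$ exactly when some $\tau$ has $h(x)\ge\tau$ and $X_\tau(\gamma)\ge t$. Querying $g$ according to $S$, a machine follows the active branch of $X_{h(x)}$. The label it reaches is $h(x)\bmod2$, and it adds $h_0(x)$. Thus $L\in\p^S$.

Applying the equality just proved to the single round $(m,1)$ gives $\Rtt{m}=\Q(m)$.
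\end{proof}

For constants $m\ne m'$, the equality $\Rtt{m}=\Rtt{m'}$ collapses the polynomial hierarchy~\cite{Kad,KSW}. This settles when order matters.

\begin{corollary}
Assume the polynomial hierarchy does not collapse. Constant rounds $(r,j)$ and $(s,k)$ give the same class in both orders if and only if $\Phi_{r,j}(sk)=\Phi_{s,k}(rj)$. When $rj<2^r$ and $sk<2^s$, the comparison is as follows.
\begin{enumerate}
\item If $j$ and $k$ are odd, the two orders are equally powerful.
\item If exactly one is odd, asking the odd level first is strictly stronger.
\item If both are even, the orders are equally powerful when $rj=sk$. Otherwise, asking the round with the larger product first is strictly stronger.
\end{enumerate}
\end{corollary}

\section{General Case}

We first allow oracles from anywhere in the polynomial hierarchy. Define \emph{$\Sigma_i^p$-counters} by replacing NP with $\Sigma_i^p$. For constant $j$, a $j$-query to such a counter is a query to the $j$th level of the boolean hierarchy over $\Sigma_i^p$.

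Fix $d$. In a \emph{mixed schedule} $S$, each round has a type $i\in\{1,\dots,d\}$ and queries a $\Sigma_i^p$-counter. Let $S_i$ be the subsequence of rounds of type $i$. Let $\Q(m_1,\dots,m_d)$ consist of the languages with $\chi_L\equiv h_0+h_1+\dots+h_d\pmod2$, where $h_0$ is a polynomial-time bit and $h_i\le m_i$ is a $\Sigma_i^p$-counter. The way we separate the types below follows~\cite{HHH,BC,Wag98}.

\begin{theorem}\label{t:ph}
Let $S$ be a mixed schedule with each $m_i=m(S_i)$ polynomially bounded. Then $\p^S=\Q(m_1,\dots,m_d)$. This is also the class decidable with one simultaneous round of $m_i$ queries to $\Sigma_i^p$ for $i=1,\dots,d$.
\end{theorem}

\begin{proof}
Given a $\p^S$ machine, let $f_i(x)$ be its output when rounds of type at most $i$ are answered correctly and all other queries are answered ``no.'' Then $f_0$ is computable in polynomial time, and $f_d$ is the true output.

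Fix $i\ge1$. Answer lower types correctly and higher types ``no,'' leaving the answers of type $i$ open. This gives the tree of $S_i$, with queries and labels computable in polynomial time from a $\Sigma_{i-1}^p$ oracle. Its zero configuration has value $f_{i-1}(x)$, and its true configuration has value $f_i(x)$. The proof of Theorem~\ref{t:main} gives a $\Sigma_i^p$-counter $h_i\le m_i$ with $f_i\equiv f_{i-1}+h_i$. Summing over $i$ shows $\p^S\subseteq\Q(m_1,\dots,m_d)$.

Conversely, the same proof shows that the rounds of type $i$ can compute $h_i(x)\bmod2$ without using any other round.

For the last claim, $h_i(x)$ is determined by the $m_i$ parallel queries ``$h_i(x)\ge t$?'' In the other direction, apply the first claim to the schedule with one round $(m_i,1)$ of type $i$ for each $m_i>0$.
\end{proof}

Classes of this form were studied by Selivanov~\cite{Sel} and Wagner~\cite{Wag98}. Their separation by Kadin's easy--hard method is not new, but we include the argument in the form we need.

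\begin{corollary}
Assume the polynomial hierarchy does not collapse. For constant mixed schedules, $\p^S=\p^{S'}$ if and only if $m(S_i)=m(S'_i)$ for every $i$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{t:ph}. For necessity, suppose $\Q(m_1,\dots,m_d)=\Q(m_1',\dots,m_d')$, with $m_e<m_e'$ at the largest index $e$ where the vectors differ. We can absorb $(h_0+\dots+h_{e-1})\bmod2$ into $h_e$. So every language in this class has a representation with $h_0=0$ and $h_i\le m_i'$.

Consider inputs that list, for each $i$, $m_i'$ quantified boolean $\Sigma_i$-sentences padded to length $\ell$. Let $g_i$ be the position of the last true sentence in list $i$, or $0$ if there is none. Representing $1+\sum g_i$ as above gives counters $h_i\le m_i'$ for which $\sum_i(g_i+h_i)$ is always odd.

Fix $\ell$. We fill in the lists for $i=d,\dots,1$. On reaching $i$, the sum $\sum_{\iota\le i}(g_\iota+h_\iota)$ will be odd for every completion of the input. Call a completion \emph{critical} if $\sum_{\iota<i}(g_\iota+h_\iota)$ is even. This is a $\Delta_i^p$ condition, and it implies $g_i\ne h_i$.

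For $p=m_i',\dots,1$, suppose the positions above $p$ hold false sentences and all critical completions have $h_i\le p$. Call a sentence \emph{easy} if some critical completion with that sentence in position $p$ has $h_i\ge p$. Easy sentences are false, since otherwise $g_i=h_i=p$. If some false sentence is not easy, put it in position $p$ and continue. Once the list is full, a critical completion would have $g_i=h_i=0$. So there are none, and we pass to $i-1$.

For $i=1$ every completion is critical, so the process must get stuck. Thus for some $i$, all false $\Sigma_i$-sentences of length $\ell$ are easy. Given the filled positions as advice, easiness is a $\Sigma_i^p$ condition. We can therefore exchange $\Sigma_i$ and $\Pi_i$ form in the innermost $i$ quantifier blocks of a $\Pi_d$-sentence. This gives $\Pi_d^p\subseteq\Sigma_d^p/\mathrm{poly}$, which collapses the hierarchy~\cite{Yap}.
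\end{proof}

With more than logarithmically many rounds, $m(S)$ is superpolynomial and no longer measures the size of a truth table. The equation $\p^S=\Q(m(S))$ still makes sense, and one might expect it always to hold. For single queries over NP, we determine exactly when it holds in all relativized worlds. As usual, relativization gives every machine, including the base machine, free access to the oracle.

\begin{theorem}\label{t:long}
Let $S=((1,j_1),\dots,(1,j_q))$ be a schedule, and let $D(n)$ be the number of rounds with $j_\ell\ge2$. Then $\Q(m(S))\subseteq\p^S$ relative to every oracle. Equality holds relative to every oracle if and only if $D(n)=O(\log n)$.
\end{theorem}

\begin{proof}
At a node $v$ for a round $(1,j)$, the subscripts $0$ and $1$ refer to its ``no'' and ``yes'' children. Let $K$ be the number of mind changes for the remaining rounds, and let $m_v=\Phi_{1,j}(K)$. At leaves, $m_v=0$.

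\medskip\noindent\emph{The inclusion.}
Here the chain of Lemma~\ref{l:lower} is explicit. It takes $K$ steps in the ``no'' subtree, raises the register to the largest odd number at most $j$, and takes $K$ steps in the ``yes'' subtree. If $j$ and $K$ are even, it raises the register once more. The ``yes'' subtree is complemented exactly when $K$ is even. So any one label, and any one register of $X_t$ for $t$ in binary, can be computed in polynomial time by following a single branch. The second half of the proof of Theorem~\ref{t:main} now applies, and it relativizes.

\medskip\noindent\emph{Equality when $D(n)=O(\log n)$.}
Let $\epsilon_v$ be the label of the all-``no'' leaf below $v$. We define ranks $\rho_v$, starting with $0$ at the leaves. If the register of $v$ holds $\xi$, put
\[
\sigma=\begin{cases}
\rho_0&\text{if $j=1$ and $\xi=0$,}\\
K+1+\rho_1&\text{if $j=1$ and $\xi=1$,}\\
\xi+\rho_0+\rho_1&\text{if $j\ge2$.}
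\end{cases}
\]
Let $\rho_v$ be the element of $\{\sigma-1,\sigma\}$ with $\epsilon_v+\rho_v\equiv\epsilon_a+\rho_a\pmod 2$, where $a=\xi\bmod2$. By induction, $(\epsilon_v+\rho_v)\bmod2$ is the value of the subtree at $v$.

If $\sigma=0$, then $\rho_v=0$. Also $\sigma\le j+2K$, and if equality holds with $j$ even and $K$ odd, then $\rho_v=\sigma-1$. Hence $0\le\rho_v\le m_v$. Moreover $\rho_v$ is nondecreasing in $(\xi,\rho_0,\rho_1)$: raising an argument either increases $\sigma$ or, for the inactive child when $j=1$, changes nothing.

An NP machine can therefore certify a lower bound on $\rho_v$ by certifying one on $\xi$ and recursing. It needs one child when $j=1$ and both otherwise, so it explores at most $(q+1)2^{D}$ nodes. The rank of the root is thus a counter, and $\p^S\subseteq\Q(m(S))$. This argument also relativizes.

\medskip\noindent\emph{Failure otherwise.}
For each $n$, we encode a labeled configuration in a separate region of an oracle $A$. Each leaf has one string giving its label. Each register has a block of $2^n$ strings for each $t\in\{1,\dots,j\}$, and it holds the largest $t$ whose block meets $A$, or $0$ if there is none. Let $L_A$ contain $1^n$ when this configuration has value~1. Then $L_A\in\p^S$ relative to $A$.

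Write $m=m(S)$. For a clocked nondeterministic oracle machine, let $H$ be the largest $t\le m+1$ such that it accepts $\langle1^n,t\rangle$, or $0$ if there is none. If $L_A\in\Q(m)$ relative to $A$, then a machine for the counter $h_0+h$ has $H\equiv\chi_{L_A}(1^n)\pmod 2$ for all $n$. We defeat each machine in turn.

Let the polynomial $w=w(n)$ bound the machine's running time. Since $2^D$ is not polynomially bounded, we can choose $n$, with its region still unused, such that $2^n>w$ and $2^D>3w(q+1)+2$. Fix the oracle outside this region. Suppose the machine is correct at $n$ however the region is filled.

Any change that preserves an accepting path for the current $H$ cannot decrease $H$. A register can always be incremented in this way, because a block has more than $w$ strings. So each mind change increases $H$. We will force more than $m+1$ mind changes, in two phases.

The \emph{skeleton} consists of the nodes reached by answering ``no'' whenever $j=1$. Let $\beta_v$ count the skeleton leaves below $v$, so that $\beta_{\rm root}=2^D$. Phase one starts from the zero configuration and is defined recursively on the skeleton, with the labels chosen in advance.
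\begin{itemize}
\item At a leaf, do nothing.
\item If $j=1$, run phase one in the ``no'' subtree. Leave the ``yes'' subtree at zero, labeled as in Lemma~\ref{l:lower}.
\item If $j\ge2$, run phase one in the ``no'' subtree. Increment the register up to the largest odd number less than $j$, and run phase one in the ``yes'' subtree. Complement the labels of that subtree if necessary, so that all these increments are mind changes.
\end{itemize}
In the last case there are at least $\max(1,j-2)$ increments. So the number $p_v$ of mind changes in phase one at $v$ is at least $\beta_v-1$.

Now fix an accepting path for the current $H$; none is needed if $H=0$. Call a node \emph{touched} if the path queries a string belonging to it or to one of its descendants. At most $w(q+1)$ nodes are touched. In every maximal subtree rooted at an untouched skeleton node, reset the registers to zero and install the labeling of Lemma~\ref{l:lower}. This does not decrease $H$. Phase two is again recursive.
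\begin{itemize}
\item At an untouched node, run the chain of Lemma~\ref{l:lower}. At a touched leaf, do nothing.
\item At a touched node with $j=1$, run phase two in the ``no'' subtree, increment the register, and run the $K$-step chain in the ``yes'' subtree.
\item At a touched node with $j\ge2$, run phase two in the ``yes'' subtree, increment the register, and run phase two in the ``no'' subtree.
\end{itemize}
For a node $v$ reached by this recursion, let $p'_v$ count its mind changes, and let $\tau_v$ count the touched nodes in its subtree. We claim that
\[
p_v+p_v'\ge m_v+\beta_v-1-3\tau_v.
\]
This is immediate at leaves and untouched nodes. At a touched node with $j=1$, induction gives the lower bound $2K+\beta_v-1-3(\tau_v-1)$, and $m_v=2K+1$. At a touched node with $j\ge2$, it gives
\[
2K+\beta_v-2-3(\tau_v-1)+(j-2)\ \ge\ m_v+\beta_v-1-3\tau_v.
\]

At the root we obtain at least $m+2^D-1-3w(q+1)>m+1$ mind changes, contradicting $H\le m+1$. So some filling of the region makes the machine err. Fix it, freeze the oracle up to the lengths involved, and go on to the next machine.
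\end{proof}

We close with a case that our results leave open. Each of our rounds addresses a single level of a boolean hierarchy, and we have no general formula for a round with different levels $j_1,\dots,j_r$. Suppose these are even and sum to $2^r$, and the later rounds allow an even number $K>0$ of mind changes. The arguments of Lemmas~\ref{l:upper} and~\ref{l:lower} show that $2^r(K+1)$ mind changes are possible exactly when the $r$-cube has a Hamiltonian cycle with spectrum $(j_1,\dots,j_r)$. A general formula would therefore contain Perezhogin's characterization of the spectra of Gray codes~\cite{Per}.

\end{document}
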